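\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{cor}[thm]{Corollary}
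\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite Galois coverings of higher representation finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite dimensional algebra of finite global dimension which is twisted fractionally Calabi--Yau and has a connected Galois covering whose group is the fundamental group of a closed hyperbolic surface. Its outer automorphism group contains a torus of positive dimension, so the finiteness question for such groups has a negative answer. We deduce that, for every $d\geq 96$, every finitely generated group is the group of a connected Galois covering of a $d$-representation finite algebra. Thus these higher analogues of Dynkin quivers need not be simply connected, even up to derived equivalence. The construction combines a deformed gentle category on the hyperbolic plane with a relation among involutive Fourier--Mukai transforms of an abelian surface.
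\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the fundamental groups of $d$-representation finite algebras, that is, of algebras of global dimension at most $d$ which have a $d$-cluster tilting module. For $d=1$ these are the path algebras of Dynkin quivers. Since Dynkin diagrams are trees, such an algebra has no nontrivial connected coverings, no outer derivations and only finitely many outer automorphisms. We ask how much of this is true for larger $d$.

For $d=2$ the question is tied to derived equivalence. Herschend and Iyama describe $2$-representation finite algebras by cuts of self-injective quivers with potential. They prove that all cuts give derived equivalent algebras if there are enough cuts and a certain CW-complex, the canvas, is simply connected \cite[Theorem 8.7]{HI11b}. Giovannini and Pasquali establish this topological hypothesis for a class of skew group algebras of planar examples \cite[\S7]{GP19}. One would like to know whether it is a consequence of representation finiteness.

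A second motivation comes from periodicity. Every connected $d$-representation finite algebra $A$ is twisted fractionally Calabi--Yau \cite{HI11a}, and the twist can be removed if $\Out(A)$ is finite. This is how the following question arises in the work of Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM25}: is $\Out(A)$ finite for every twisted fractionally Calabi--Yau algebra of finite global dimension? We show that it is not.

\begin{thm2}[Theorem \ref{thm:cy}]
There is a connected finite dimensional $\C$-algebra $A$ of finite global dimension which is twisted $(90,6)$-Calabi--Yau and has a connected Galois covering whose group is the fundamental group of a closed orientable surface of genus $g\geq2$. In particular
\[
(\C^*)^{2g}\subseteq\Out(A)\qquad\text{and}\qquad \dim\HH^1(A)\geq 2g .
\]
The genus can be taken arbitrarily large.
\end{thm2}

Chan, Iyama and Marczinzik \cite{CIM26} produce $d$-representation finite algebras from twisted fractionally Calabi--Yau ones. With their result we get:

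\begin{thm2}[Theorem \ref{thm:drf}]
Let $d\geq96$ and let $G$ be a finitely generated group. Then some connected $d$-representation finite algebra has a connected Galois covering with group $G$.
\end{thm2}

The closest earlier result that we know of is due to Tomonaga \cite{Tom25}, who uses tilting mutation to find a $2$-representation finite algebra whose quiver has an oriented cycle. Mutation stays inside a derived equivalence class, so it does not change $\HH^1$. Our examples require new derived categories.

The following picture explains the construction, although the proofs do not use it. The characters of the fundamental group of a closed surface act on its Fukaya category. If the surface is hyperbolic, its curvature prevents this category from being $\Z$-graded. We cancel the curvature by taking coefficients in a flat family of derived categories. This calls for a relation
\[
\iota_1\cdots\iota_r=[-n],\qquad r=n+3,
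\]
among involutive autoequivalences $\iota_j$ of the coefficient category. We find one with $r=17$, using an abelian surface with an automorphism of order $3$. Enough control on these involutions then gives a tilting object, and hence an ordinary algebra.

Several ingredients have known models. Our base category is a gentle category with a deformation of the kind related to orbifold points by Barmeier, Schroll and Wang \cite{BSW}. The tilting object is built as in the theory of quasi-hereditary algebras \cite{DR92,Bez03,HP14}. The relation above reflects the existence of flat integral symplectic bundles with nonzero signature \cite{Mey73}. Hyperbolic geometry is used to a similar end, for symplectic manifolds, in \cite{FP10}.

Section~\ref{sec:prelim} collects the facts we need on Calabi--Yau algebras and coverings. In Section~\ref{sec:setup} we list our assumptions on the coefficients, define the base category and state the general construction, Theorem~\ref{thm:main}. It is proved in Section~\ref{sec:proof}. In Section~\ref{sec:abelian} we produce coefficients which satisfy the assumptions. Section~\ref{sec:drf} contains the two theorems above, and says what remains open.

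\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The ground field is $k=\C$, and $D=\Hom_k(-,k)$. Algebras are finite dimensional, modules are right modules, and paths are composed from right to left. A complex is \emph{in degrees} $\geq a$ if its cohomology vanishes in degrees $<a$, and similarly for other ranges.

For an algebra $R$, we write $\DPic(R)$ for the group of isomorphism classes of two-sided tilting complexes. It acts on $\cD^b(R)$. An \emph{involution} is a group element whose square is $1$; the identity is allowed. For a class $\mathcal X$ of objects of a triangulated category, $\susp\mathcal X$ is its closure under extensions, direct summands and $[1]$. Derived Nakayama functors are denoted by $\nu$.

\subsection{Index of terminology}
The table lists the notation which is used throughout Section~\ref{sec:proof}.

\begin{center}
\begin{tabular}{|c|p{8cm}|l|}
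\hline
Symbol & Description & Reference\\ \hline\hline
$R,\iota_j,M_j$ & The coefficient algebra, with involutions and tilting objects. & \S\ref{subsec:ass}\\ \hline
$\Delta,\hat\Delta,z$ & A Fuchsian group, a central extension, and a generator of its kernel. & Notation~\ref{not:group}\\ \hline
$e_j(v),f_j(v)$ & Vertices of the quivers $\hat Q$ and $Q$. & Notation~\ref{not:quiver}\\ \hline
$h_{ij}(v),a_j(v)$ & Arrows of these quivers. & Notation~\ref{not:quiver}\\ \hline
$\cB,E_x$ & The base dg category and its representable modules. & \S\ref{subsec:B}\\ \hline
$\cT,\theta$ & The category $\per(\cB\otimes R)$ and the action of $\Delta$. & Notation~\ref{not:theta}\\ \hline
$T_x,\cU,\cM$ & Generators of $\cT$, their closure, and the tilting subcategory. & Notation~\ref{not:T}\\ \hline
\end{tabular}
\end{center}

\subsection{Twisted fractionally Calabi--Yau algebras}
\begin{defin}
A basic algebra $A$ of finite global dimension is \emph{twisted $(m,\ell)$-Calabi--Yau} if $\nu^\ell(A)\cong A[m]$ in $\cD^b(A)$.
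\end{defin}

Equivalently, $\nu^\ell$ is the composite of $[m]$ with the twist by an automorphism of $A$ \cite[Proposition 4.3]{HI11a}. The \emph{replicated algebra} $A^{(t)}$ is the algebra of $(t+1)\times(t+1)$ matrices with diagonal entries in $A$, subdiagonal entries in $DA$, and all other entries zero.

\begin{thm}[{\cite[\S3.2]{CIM26}}]\label{thm:CIM}
Let $A$ have finite global dimension and be twisted $(m,\ell)$-Calabi--Yau, with $\ell\geq2$, $m\geq0$ and $d=m+\ell-2\geq1$. Then $A^{(\ell-2)}$ is $d$-representation finite.
\end{thm}

\subsection{Gradings and coverings}\label{subsec:cov}
We refer to \cite{BG82,Gre83}. A \emph{grading} of a basic algebra $A$ by a group $G$ is given by a presentation of $A$ by a quiver with relations, and degrees in $G$ for the arrows which make the relations homogeneous. A grading determines a Galois covering. This is a locally bounded category $\cA$ with an action of $G$, free on objects, such that $\cA/G\cong A$. Every Galois covering arises in this way. We call the grading \emph{connected} if $\cA$ is connected. This means that $A$ is connected and every element of $G$ is the degree of a closed walk at a fixed vertex.

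The push-down functor from $\cA$-modules to $A$-modules is exact. It maps the simple modules onto the simple modules, and likewise for the indecomposable projectives. On projectives it commutes with the Nakayama functors.

We recall the following standard fact.

\begin{lemma}\label{lem:out}
A connected $G$-grading of $A$ gives injective homomorphisms
\[
\Hom(G,k^*)\to\Out(A),\qquad \Hom(G,k)\to\HH^1(A).
\]
\end{lemma}

\begin{proof}
A character $\lambda$ gives the automorphism which multiplies each arrow $\alpha$ by $\lambda(\deg\alpha)$. Suppose that this is conjugation by a unit $u$, and let $u_i\in k^*$ be the components of $u$ modulo the radical. Looking at $\rad A/\rad^2A$, we find $\lambda(\deg\alpha)=u_ju_i^{-1}$ for every arrow $\alpha\colon i\to j$. So $\lambda$ is trivial on closed walks, and $\lambda=1$. The same argument, written additively, applies to derivations.
\end{proof}

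\section{Setup and result}\label{sec:setup}

\subsection{Assumptions}\label{subsec:ass}
Let $n\geq2$ be even and put $r=n+3$. Let $R$ be a connected algebra of finite global dimension, let $\iota_1,\dots,\iota_r\in\DPic(R)$, and let $M_1,\dots,M_r$ be tilting objects of $\cD^b(R)$. We assume the following, where the last two conditions are imposed for all $i<j$ and $\varepsilon,\varepsilon'\in\{0,1\}$.
\begin{enumerate}[label=(A\arabic*)]
\item We have $\nu^\ell\cong[m]$ on $\cD^b(R)$, for an integer $m$ and an even integer $\ell>0$.\label{A1}
\item Each $\iota_j$ is an involution, and $\iota_1\cdots\iota_r=[-n]$.\label{A2}
\item The complex $\RHom_R(\iota_i^{\varepsilon}M_i,\ \iota_j^{\varepsilon'}M_j)$ is in degrees $\geq i-j$.\label{A3}
\item The complex $\RHom_R(\iota_i^{\varepsilon}M_i,\ \iota_{i+1}\cdots\iota_{j-1}\iota_j^{\varepsilon'}M_j)$ is in degrees $\leq0$.\label{A4}
\end{enumerate}
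Such data are constructed in Section~\ref{sec:abelian}.

\begin{nota}\label{not:group}
Put
\[
\hat\Delta=\langle s_1,\dots,s_r,z\mid s_j^2=1,\ s_1\cdots s_r=z,\ z\text{ central}\rangle,\qquad \Delta=\hat\Delta/\langle z\rangle .
\]
By \ref{A2} there is a homomorphism $\iota\colon\hat\Delta\to\DPic(R)$ with $\iota(s_j)=\iota_j$ and $\iota(z)=[-n]$. In particular $z$ has infinite order.
\end{nota}

Since $r\geq5$, the group $\Delta$ is a cocompact Fuchsian group, in which the $s_j$ are distinct elements of order $2$. It has torsion-free subgroups of finite index. They are fundamental groups of closed orientable surfaces of genus at least $2$, and arbitrarily large genera occur.

\subsection{The quiver $Q$}
\begin{nota}\label{not:quiver}
The vertices of the quiver $\hat Q$ are the pairs
\[
e_j(v)=(j,\,v\langle s_j\rangle),\qquad 1\leq j\leq r,\ v\in\hat\Delta .
\]
We call $j$ the \emph{level} of $e_j(v)$. Put $f_j(v)=e_j(vs_1\cdots s_j)$, so that $f_1(v)=e_1(v)$ and $f_r(v)=ze_r(v)$. The arrows of $\hat Q$ are
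\[
h_{ij}(v)\colon f_i(v)\to f_j(v),\qquad 1\leq i<j\leq r,\ v\in\hat\Delta .
\]
The arrows between consecutive levels get a second name,
\[
a_j(v)=h_{j,j+1}(vs_j\cdots s_1)\colon e_j(v)\to e_{j+1}(v).
\]
The group $\hat\Delta$ acts on $\hat Q$ by left multiplication, and we put $Q=\hat Q/\langle z\rangle$. We use the same symbols for vertices and arrows of $\hat Q$ and for their images in $Q$.
\end{nota}

The quiver $Q$ is infinite and connected. We write $x<y$ if it has a nontrivial path from $x$ to $y$. Arrows raise the level, so only finitely many paths start or end at a given vertex.

A path $a_{j-1}(v)\cdots a_i(v)$ with $i<j$ is called a \emph{straight path at $v$}. The longest one is
\[
p(v)=a_{r-1}(v)\cdots a_1(v).
\]
A product of two arrows $a_j(u')a_{j-1}(u)$ which is not straight has $u'=us_j$. We call it a \emph{turn}. The turns are exactly the paths $h_{j,j+1}(w)h_{j-1,j}(w)$.

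\subsection{The dg category $\cB$}\label{subsec:B}
Choose a lift to $\hat Q$ of every vertex of $Q$, and denote it by the same letter. If an arrow $x\to y$ of $Q$ lifts to an arrow $z^ax\to z^by$, we give it degree $1+n(b-a)$. Let $\cB$ be the path category of this graded quiver. Attach a graded $\cB$-module to every vertex of $\hat Q$ by
\[
E_{z^ax}=\cB(-,x)[na].
\]
Each arrow $x\to y$ of $\hat Q$ now gives a morphism $E_x\to E_y$ of degree $1$. The shifts are even, so they introduce no signs.

Since $E_{f_r(v)}=E_{e_r(v)}[n]$, the path $p(v)$ gives a morphism $E_{f_1(v)}\to E_{f_r(v)}$ of degree $r-1-n=2$. We can therefore define derivations $d_0,d_1$ of $\cB$, of degree $1$, by
\begin{equation}\label{eq:d}
d_0h_{ij}(v)=-\sum_{i<t<j}h_{tj}(v)h_{it}(v),\qquad
d_1h_{ij}(v)=\begin{cases}p(v),&\text{if }(i,j)=(1,r);\\0,&\text{otherwise.}\end{cases}
\end{equation}
The first is a cobar differential, so $d_0^2=0$. Both kill $p(v)$, and no arrow $h_{1r}(v)$ occurs on a right-hand side. Hence $d=d_0+d_1$ satisfies $d^2=0$. From now on $\cB$ is the dg category with this differential.

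\begin{nota}\label{not:theta}
Put $\cT=\per(\cB\otimes R)$. The group $\hat\Delta$ acts on the dg category formed by the modules $E_x$, by permuting objects and arrows, and $z$ acts as $[n]$. Tensoring this action with $\iota$, we get autoequivalences $\theta(g)$ of $\cT$ with
\[
\theta(g)(E_x\otimes N)\cong E_{gx}\otimes\iota(g)N,\qquad \theta(g)\theta(g')\cong\theta(gg').
\]
We have $\theta(z)\cong[n][-n]\cong\mathrm{id}$. Thus $\theta$ is a homomorphism from $\Delta$ to the group of isomorphism classes of autoequivalences of $\cT$.
\end{nota}

\subsection{Main result}
\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A4}, and let $\Pi\subseteq\Delta$ be a torsion-free subgroup of finite index. Then there is a connected locally bounded category $\cA$, with a free action of $\Pi$, which has the following property. For every subgroup $\Pi'\subseteq\Pi$ of finite index, $\cA/\Pi'$ is a finite dimensional algebra of finite global dimension and is twisted $(m+\ell,\ell)$-Calabi--Yau.
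\end{thm}

The proof has three steps. In \S\ref{subsec:serre} we show that $\nu^2E_x\cong E_x[2]$; this is the purpose of the term $d_1$. In \S\ref{subsec:tilt} we use \ref{A3} and \ref{A4} to find a tilting subcategory of $\cT$ which is stable under $\Pi$ and $\nu^\ell[-m-\ell]$. In \S\ref{subsec:quot} we take its quotient by $\Pi$.

\section{Proof of main result}\label{sec:proof}

\subsection{The Serre functor of $\cB$}\label{subsec:serre}

\begin{lemma}\label{lem:coh}
The identities and the straight paths form a basis of the cohomology of $\cB$, both for $d_0$ and for $d$. In particular, for $i<j$ the complex $\RHom(E_{e_i(v)},E_{e_j(v)})$ has one-dimensional cohomology, in degree $j-i$.
\end{lemma}

\begin{proof}
Every path in $Q$ has an underlying path in the arrows $a_j(v)$, obtained by replacing each $h_{ij}(w)$ by $h_{j-1,j}(w)\cdots h_{i,i+1}(w)$. The differential $d_0$ preserves the underlying path. Fix an underlying path with $t$ turns. A path lying over it is specified by choosing, at each turn, whether or not to merge the two sides into one arrow. So these paths span, up to shift, a tensor product of $t$ copies of the acyclic complex $k\to k$. This proves the claim for $d_0$.

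The differentials $d_0$ and $d_1$ raise the length of a path by $1$ and $r-2>1$ respectively. The basis just found consists of cycles for $d$. Hence the spectral sequence of the length filtration degenerates, and the claim for $d$ follows. Finally, a straight path in $Q$ is determined by its endpoints, because $s_i\neq s_j$ in $\Delta$.
\end{proof}

\begin{prop}\label{prop:serre}
For every vertex $x$, the module $\nu E_x$ is perfect and $\nu^2E_x\cong E_x[2]$.
\end{prop}

\begin{proof}
Write $x=e_j(v)$ and $E=E_x[j-2]$. In this proof $u$ runs over $\{v,vs_j\}$, and $u'=us_j$ is the other element of this set. We construct a perfect module $K$ such that
\begin{equation}\label{eq:K}
K\cong\nu E[-1]\qquad\text{and}\qquad \nu K\cong E[1].
\end{equation}
The proposition follows from these two isomorphisms.

\textbf{Construction of $K$.}
Cutting $p(u)$ at $x$ gives closed morphisms
\[
p^-(u)\colon E_{f_1(u)}\to E,\qquad p^+(u)\colon E\to E_{f_r(u)}
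\]
of degree $1$, with $p^+(u)p^-(u)=p(u)$. We define $K$ as a one-sided twisted complex on
\[
E\oplus\bigoplus_{u}\bigoplus_{i=1}^rE_{f_i(u)} .
\]
Start with the twisting $\delta$ whose components are all the $h_{it}(u)$, the $p^+(u)$ and the $-p^-(u)$. By \eqref{eq:d}, the only nonzero components of $d\delta+\delta^2$ are
\[
-p^+(u')p^-(u)\colon E_{f_1(u)}\to E_{f_r(u')}.
\]
We cancel these by adding one more component $c(u)$ for each $u$.
\begin{enumerate}[label=(\roman*)]
\item If $1<j<r$, the path $p^+(u')p^-(u)$ has exactly one turn, which is the differential of $-h_{j-1,j+1}(w)$ for some $w$. Replacing the turn by this arrow, with the appropriate sign, gives $c(u)\colon E_{f_1(u)}\to E_{f_r(u')}$ with $dc(u)=p^+(u')p^-(u)$.
\item If $j=1$, then $a_1(u')=h_{12}(u)$. We take
\[
c(u)=a_{r-1}(u')\cdots a_2(u')\colon E_{f_2(u)}\to E_{f_r(u')}.
\]
It is closed, and $c(u)h_{12}(u)=p^+(u')p^-(u)$.
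\item If $j=r$, then $a_{r-1}(u)=h_{r-1,r}(u')$ in $Q$. We take
\[
c(u)=a_{r-2}(u)\cdots a_1(u)\colon E_{f_1(u)}\to E_{f_{r-1}(u')}.
\]
It is closed, and $h_{r-1,r}(u')c(u)=p^+(u')p^-(u)$.
\end{enumerate}
In each case $c(u)$ has degree $1$, is a path of length $r-2$ up to sign, and takes part in no other composite. So now $d\delta+\delta^2=0$.

\textbf{Cohomology of $K$.}
The module $K$ has a basis of paths. Define the weight of a path in a summand $E_{f_i(u)}$ to be its length, and the weight of a path in the summand $E$ to be its length plus $r-j-1$. Then $d_0$, the $h_{it}(u)$ and the $p^+(u)$ raise the weight by $1$. On the other hand $d_1$, the $p^-(u)$ and the $c(u)$ raise it by $r-2>1$. Let $K_0$ be the associated graded complex, in which only the terms of the first kind remain. It has subcomplexes $N_u=\bigoplus_iE_{f_i(u)}$, and the quotient by $N_u\oplus N_{u'}$ is $E$.

To compute $H^*N_u$ we filter by $i$. Put $u_i=us_1\cdots s_i$. By Lemma~\ref{lem:coh}, a basis of $H^*E_{f_i(u)}$ consists of the identity and the straight paths at $u_{i-1}$ and at $u_i$ which end in $f_i(u)$. Composition with $h_{i,i+1}(u)=a_i(u_i)$ kills the straight paths at $u_{i-1}$. It maps the other basis elements bijectively to the straight paths at $u_i$ ending in $f_{i+1}(u)$. So the complex
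\[
0\to H^*E_{f_1(u)}\to\cdots\to H^*E_{f_r(u)}\to0
\]
is exact except at its last term. Since $u_r=u$ in $\Delta$, the module $H^*N_u$ is one-dimensional at $e_1(u),\dots,e_r(u)$ and zero elsewhere. The straight paths at $u$ act on it by isomorphisms.

The connecting map $H^*E\to H^*N_u\oplus H^*N_{u'}$ is composition with $p^+(u)$ and $p^+(u')$. It is bijective at the vertices $e_i(u)$ with $i<j$. At $x$ it is a map $k\to k^2$ with both components nonzero. We conclude that:
\begin{itemize}
\item $H^*K_0$ is one-dimensional at $x$ and at the $e_i(u)$ with $i>j$, and zero elsewhere;
\item every straight path from $x$ to a vertex $y$ induces an isomorphism $H^*K_0(y)\to H^*K_0(x)$.
\end{itemize}
The weight filtration is finite, and straight paths act by filtered chain maps. So both statements also hold for $K$.

The class at $x$ has leading term $p^+(u)$, so $\RHom(E,K)$ is in degree $1$. A nonzero functional on its cohomology corresponds to a morphism $K\to\nu E[-1]$, since $\nu E=D\RHom(E,-)$. By Lemma~\ref{lem:coh} and the two statements above, this morphism is a quasi-isomorphism. This proves the first half of \eqref{eq:K}.

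\textbf{The dual computation.}
Consider the left module $\RHom(K,-)$. It has a basis of paths starting at the summands of $K$. This time we add $j-2$ to the length of the paths which start at $E$. Then $p^-(u)$ raises the weight by $1$ and $p^+(u)$ raises it by $r-2$, and the other terms behave as before. The preceding computation applies with the order of the levels reversed and with $p^-$ in place of $p^+$. It gives $\RHom(K,-)\cong D\RHom(-,E)[-1]$. Applying $D$, we get $\nu K\cong E[1]$.
\end{proof}

Since $\nu(E_x\otimes N)\cong\nu E_x\otimes\nu N$, the functor $\nu$ is a Serre functor of $\cT$. By \ref{A1} we have
\begin{equation}\label{eq:cy}
\nu^\ell(E_x\otimes N)\cong(E_x\otimes N)[m+\ell]\qquad\text{for all }N\in\cD^b(R).
\end{equation}

\subsection{A tilting subcategory}\label{subsec:tilt}
The stabilisers in $\Delta$ of the vertices of $Q$ have order $2$, so $\Pi$ acts freely on $Q_0$.

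\begin{nota}\label{not:T}
For each $x\in Q_0$ of level $j$, choose $v_x\in\Delta$ with $x=e_j(v_x)$, in such a way that $v_{gx}=gv_x$ for $g\in\Pi$. Lift $v_x$ to $\hat v_x\in\hat\Delta$ so that $e_j(\hat v_x)$ is the chosen lift of $x$. Put
\[
M_x=\iota(\hat v_x)M_j,\qquad T_x=E_x\otimes M_x\cong\theta(v_x)(E_{e_j(1)}\otimes M_j),
\]
and
\[
\cU=\susp\{T_x\mid x\in Q_0\},\qquad \cM=\{X\in\cU\mid\Hom(X,\cU[1])=0\}.
\]
\end{nota}

We have $\theta(g)T_x\cong T_{gx}$ for $g\in\Pi$. Together with \eqref{eq:cy}, this shows that $\cU$ and $\cM$ are stable under $\Pi$ and under $\nu^\ell[-m-\ell]$. Moreover, if $e_j(w)$ is any lift of $x$, then
\begin{equation}\label{eq:T}
T_x\cong E_{e_j(w)}\otimes\iota(w)\iota_j^\varepsilon M_j\qquad\text{for some }\varepsilon\in\{0,1\}.
\end{equation}
Let $S_x$ be the simple $\cB$-module at $x$, placed in degree $0$.

\begin{lemma}\label{lem:bounds}
Let $x,y\in Q_0$.
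\begin{enumerate}
\item If $\Hom(T_x,T_y[t])\neq0$, then either $x=y$ and $t=0$, or $x<y$ and $t\geq0$.
\item The module $S_x$ is perfect, and $S_x\otimes M_x\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x=y$ we use that $M_x$ is tilting. Otherwise, by Lemma~\ref{lem:coh}, we can assume that $x$ and $y$ have lifts $e_i(w)$ and $e_j(w)$ with $i<j$. By \eqref{eq:T},
\[
\RHom(T_x,T_y)\cong\RHom_R(\iota_i^\varepsilon M_i,\iota_j^{\varepsilon'}M_j)[i-j].
\]
This is in degrees $\geq0$ by \ref{A3}.

(2) The kernel of $E_x\to S_x$ is spanned by the nontrivial paths ending in $x$. Filter it by the level at which the last arrow starts. The factors are sums of modules $E_{f_i(w)}[-1]$, one for each arrow $h_{ij}(w)$ of $\hat Q$ ending in $x$. So $S_x$ is an iterated extension of $E_x$ and these modules $E_{f_i(w)}$.

It remains to show that $E_{f_i(w)}\otimes M_x\in\cU$. Let $y\in Q_0$ be the image of $f_i(w)$. By \eqref{eq:T} we have $T_y\cong E_{f_i(w)}\otimes M'$, where
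\[
M'=\iota(ws_1\cdots s_i)\iota_i^\varepsilon M_i,\qquad\text{while}\qquad M_x=\iota(ws_1\cdots s_{j-1})\iota_j^{\varepsilon'}M_j .
\]
By \ref{A4}, the complex $\RHom_R(M',M_x)$ is in degrees $\leq0$. As $M'$ is tilting, this means that $M_x\in\susp M'$. Hence $E_{f_i(w)}\otimes M_x\in\susp T_y$.
\end{proof}

\begin{lemma}\label{lem:P}
There are objects $P_x\in\cM$, for $x\in Q_0$, with
\[
P_x\in\susp\{T_y\mid y\geq x\}\qquad\text{and}\qquad T_x\in\susp\{P_y\mid y\geq x\}.
\]
They generate $\cT$, and $\cM=\add\{P_x\mid x\in Q_0\}$.
\end{lemma}

\begin{proof}
We use descending induction on the level. Let $P'$ be the finite sum $\bigoplus_{y>x}P_y$, and start with $X=T_x$. If $\Hom(X,P'[t])\neq0$ for some $t>0$, take the largest such $t$. Complete a left $(\add P'[t])$-approximation of $X$ to a triangle
\[
P''[t-1]\to X'\to X\to P''[t].
\]
Since $P'$ has no positive self-extensions, $\Hom(X',P'[t'])=0$ for all $t'\geq t$. Replace $X$ by $X'$ and repeat. After finitely many steps we get a triangle
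\[
Y\to P_x\to T_x\to Y[1]
\]
with $Y\in\susp P'$ and $\Hom(P_x,P'[t])=0$ for all $t>0$. This gives the two displayed inclusions.

We check that $\Hom(P_x,T_y[t])=0$ for all $y$ and all $t>0$. If $y>x$, this holds because $T_y\in\susp P'$. For any other $y$, Lemma~\ref{lem:bounds}(1) gives $\RHom(Y,T_y)=0$ and $\Hom(T_x,T_y[t])=0$. So $P_x\in\cM$.

The $T_x$ generate $\cT$, hence so do the $P_x$. Thus they form a silting subcategory, and $\cU=\susp\{P_x\}$. Every $X\in\cU$ then lies in a triangle $P\to X\to X''\to P[1]$ with $P\in\add\{P_x\}$ and $X''\in\cU[1]$; see \cite[\S2]{AI12}. If $X\in\cM$, the second map is zero, and $X$ is a summand of $P$.
\end{proof}

For $X\in\cT$, let $C_x(X)\in\cD^b(R)$ be the derived tensor product of $X$ with the simple left $\cB$-module at $x$. Then
\begin{equation}\label{eq:C}
\RHom(X,S_x\otimes N)\cong\RHom_R(C_x(X),N).
\end{equation}
The subcategories $E_x\otimes\cD^b(R)$, ordered by level, form a semiorthogonal decomposition of $\cT$. So $X$ is an iterated extension of the objects $E_x\otimes C_x(X)$. We call the finite set of $x$ with $C_x(X)\neq0$ the \emph{support} of $X$.

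\begin{prop}\label{prop:tilt}
We have $\Hom(\cM,\cM[t])=0$ for all $t\neq0$. Thus $\cM$ is a tilting subcategory of $\cT$.
\end{prop}

\begin{proof}
Only $t<0$ needs an argument. Let $P\in\cM$. We have $C_x(T_x)=M_x$ and $C_x(T_y)=0$ for $y\neq x$, so $C_x(P)\in\susp M_x$. Hence $C_x(P)$ corresponds to a minimal bounded complex of projective $\End(M_x)$-modules with no terms in positive degrees.

By \eqref{eq:C} and Lemma~\ref{lem:bounds}(2), we have $\Hom(C_x(P),M_x[t])=0$ for all $t>0$. If the lowest nonzero term of the minimal complex were in degree $-t<0$, the projection onto that term would contradict this. So $C_x(P)\in\add M_x$.

It follows that every object of $\cM$ is an iterated extension of objects of $\add\{T_x\}$, without shifts. Lemma~\ref{lem:bounds}(1) now gives the claim.
\end{proof}

\subsection{The quotient by $\Pi$}\label{subsec:quot}

\begin{proof}[Proof of Theorem \ref{thm:main}]
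Let $\cA$ be a skeleton of the category of indecomposable objects of $\cM$. By Proposition~\ref{prop:tilt} and \cite[\S9]{Kel94}, there is an equivalence $\cD(\cB\otimes R)\simeq\cD(\cA)$ which identifies $\cM$ with the finitely generated projective $\cA$-modules.

The support of $P_x$ consists of vertices $y\geq x$. So each vertex lies in the support of only finitely many $P_x$, and hence of only finitely many objects of $\cA$. It follows that $\cA$ is locally bounded, and that $\Pi$ has finitely many orbits on its objects. The stabiliser of an object preserves its support, which is finite and nonempty. The stabiliser is therefore finite, and hence trivial.

The objects $E_x\otimes N$, with $N$ an indecomposable projective $R$-module, are indecomposable and generate $\cT$. Since $Q$ and $R$ are connected, any two of them are linked by a chain of nonzero morphisms, up to shift. So $\cT$ has no nontrivial orthogonal decomposition, and $\cA$ is connected.

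So far $\Pi$ acts on $\cM$ only up to isomorphism. Choose isomorphisms $\theta(g)\theta(g')\cong\theta(gg')$ of functors on $\cM$. Their failure to be associative is a $3$-cocycle on $\Pi$ with values in the $\Pi$-module $\Aut(\mathrm{id}_\cM)$. A surface group has cohomological dimension $2$, so the isomorphisms can be corrected to be associative. Let $P$ be the sum of representatives of the $\Pi$-orbits of objects of $\cA$. Then
\[
\bigoplus_{g\in\Pi}\Hom(P,\theta(g)P)
\]
is a basic $\Pi$-graded algebra whose covering is isomorphic to $\cA$. This equips $\cA$ with a free action of $\Pi$. Fix a subgroup $\Pi'$ of finite index, and put $A=\cA/\Pi'$.

We show that $A$ has finite global dimension. Let $Y\in\cD(\cB\otimes R)$ correspond to a simple $\cA$-module. Then $\bigoplus_x\RHom(P_x,Y)$ has finite dimensional cohomology. By Lemma~\ref{lem:P}, so has $\bigoplus_x\RHom(T_x,Y)$. Since the $M_x$ are tilting, $Y$ has finite dimensional total cohomology. Filtering by level, we see that $Y$ is an iterated extension of finitely many objects $S_x\otimes Y(x)$ with $Y(x)\in\cD^b(R)$. These are perfect by Lemma~\ref{lem:bounds}(2). So every simple $\cA$-module has finite projective dimension. By push-down the same holds for the finitely many simple $A$-modules.

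Finally, $\nu^\ell[-m-\ell]$ preserves $\cM$. Serre functors are unique, so the functor $\nu^\ell[-m-\ell]$ of $\cA$ preserves the projective $\cA$-modules. By push-down, the corresponding autoequivalence of $\cD^b(A)$ preserves the projective $A$-modules. It then permutes the indecomposable ones, and $\nu^\ell(A)\cong A[m+\ell]$.
\end{proof}

\section{Involutions on an abelian surface}\label{sec:abelian}

We now construct data satisfying \ref{A1}--\ref{A4}. Let $\mathbb E$ be the elliptic curve $\eta^2=\xi^3+1$. The group $\mu$ of cube roots of unity acts on it by scaling $\xi$. Let $\mu$ act diagonally on $X=\mathbb E\times\mathbb E$, and let $\cD^\mu(X)$ be the bounded derived category of equivariant coherent sheaves. It is indecomposable, since $X$ is connected and the action is faithful.

Let $\chi$ be the character by which $\mu$ acts on the cotangent spaces at the nine fixed points. A representation has \emph{weight} $w\in\Z/3\Z$ if it is a sum of copies of $\chi^w$. The Serre functor of $\cD^\mu(X)$ is $-\otimes\chi^2[2]$, so its cube is $[6]$.

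\subsection{Fourier--Mukai transforms}
An equivalence of $\cD^b(X)$ whose kernel is linearised for the diagonal action of $\mu$ induces an equivalence of $\cD^\mu(X)$. This is compatible with composition, and two linearisations of the same kernel differ by a character \cite{Plo07}. All equivalences below are of this kind, and equalities between them mean isomorphisms of linearised kernels. We denote tensoring with an equivariant line bundle by the symbol of the bundle. For an invariant divisor $Z$, the bundle $\cO(Z)$ has its natural linearisation.

\begin{nota}
Let $D_1,D_2,D_+,D_-$ be the curves in $X$ given by $x_1=0$, $x_2=0$, $x_1+x_2=0$ and $x_1-x_2=0$. Let $L=\cO(D_1+D_2)$, which is a symmetric principal polarisation. Let $\Phi$ be the transform whose kernel is the Poincar\'e bundle $\mathrm{sum}^*L\otimes(L^{-1}\boxtimes L^{-1})$. Put
\[
\Psi=\Phi[2],\qquad\Omega=\Psi L\Psi .
\]
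Let $\cS$ be the group of equivalences $N\otimes\sigma^*(-)$, where $N$ is an equivariant line bundle and $\sigma$ is an automorphism of the variety $X$ commuting with $\mu$. We write $F\equiv F'$ if $F$ and $F'$ differ by an element of the subgroup of $\cS$ generated by $(-1)^*$ and $\chi$.
\end{nota}

The equivalences to which we apply $\equiv$ all commute with $(-1)^*$ up to a character, so $\equiv$ respects their products. By \cite[Theorems 2.2 and 3.13]{Muk81}, $\Phi$ is an equivalence with $\Phi^2\equiv[-2]\equiv(L\Phi)^3$. Hence
\begin{equation}\label{eq:mukai}
\Psi^2\equiv[2],\qquad \Omega\equiv L^{-1}\Psi L^{-1}[2],\qquad \Psi L^{-1}\Psi\equiv L\Psi L .
\end{equation}
Moreover, up to $\equiv$, conjugation by $\Psi^{\pm1}$ takes the pull-back by a matrix in $\mathrm{GL}_2(\Z)$ to the pull-back by its inverse transpose \cite[(3.4)]{Muk81}.

We will also use the following consequence of Serre vanishing and base change:
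\begin{equation}\label{eq:vb}
\text{if $N$ is a coherent sheaf and $L'$ is ample, then $\Phi(N\otimes L'^{\,b})$ is a vector bundle for $b\gg0$.}
\end{equation}

\subsection{A tilting bundle}

\begin{lemma}\label{lem:bundle}
The category $\cD^\mu(X)$ has a tilting object $M$ which is a vector bundle.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal sheaf of the fixed points, and let $\pi\colon\hat X\to X$ be its blow-up, with exceptional divisor $Z$. The quotient $\rho\colon\hat X\to Y=\hat X/\mu$ gives the minimal resolution $Y$ of $X/\mu$. There are no nonzero invariant sections of $\Omega^1_X$ or $\omega_X^2$, so $Y$ is rational by Castelnuovo's criterion. Every smooth projective rational surface has a tilting bundle \cite{HP14}. Let $V$ be one on $Y$.

By the special McKay correspondence \cite{IU15}, the functor
\[
\Upsilon=R\pi_*\rho^*\colon\cD^b(Y)\to\cD^\mu(X)
\]
is fully faithful and its image is admissible. We identify the right orthogonal of the image, which can be done locally over $X/\mu$. Away from the fixed points, $\Upsilon$ is an equivalence. Near an exceptional curve, $\cD^b(Y)$ is generated by $\cO$ and a line bundle of degree $-1$ on the curve. Their images are the free modules on generators of weight $0$ and $1$. So the cohomology sheaves of an object of the right orthogonal have weight $2$, and are then killed by $\mathfrak m$. Thus the right orthogonal is generated by $U=(\cO_X/\mathfrak m)\otimes\chi^2$. The Koszul resolution shows that $\Ext^t(U,U)=0$ for $t>0$.

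Put $N_b=\pi_*(\rho^*V\otimes\cO(-bZ))$. For $b\gg0$ the higher direct images vanish and $N_{b+1}=\mathfrak mN_b$. Then $N_b/\mathfrak mN_b$ embeds into $H^0(Z,\rho^*V\otimes\cO_Z(-bZ))$, which has weight $b$. Fix such a $b$ divisible by $3$, and put $N=N_b$. Since $\cO(-3Z)$ is pulled back from $Y$, the sheaf $N$ is the image of a tilting bundle under $\Upsilon$. So $N\oplus U$ generates $\cD^\mu(X)$, the sheaf $N$ has no higher self-extensions, and $\RHom(N,U)=0$.

By Serre duality, $\Ext^2(U,N)$ is dual to $\Hom(N,U\otimes\chi^2)$. This vanishes, because $N/\mathfrak mN$ has weight $0$ and $U\otimes\chi^2$ has weight $1$. Take a universal extension
\[
0\to N^a\to\tilde U\to U\to0,
\]
that is, one for which $\Hom(N^a,N)\to\Ext^1(U,N)$ is surjective. For $t>0$, the functors $\Ext^t(\tilde U,-)$ and $\Ext^t(N,-)$ vanish on $N$ and $U$, and hence on $\tilde U$. So $N\oplus\tilde U$ is a tilting sheaf. By \eqref{eq:vb}, we can take $M=\Phi((N\oplus\tilde U)\otimes L^{b'})$ with $b'\gg0$.
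\end{proof}

Put $R_0=\End(M)$. It is a connected algebra of finite global dimension, and $\cD^b(R_0)\simeq\cD^\mu(X)$. Equivalences given by kernels define elements of $\DPic(R_0)$.

\subsection{The shift as a product of involutions}
We divide $\{1,\dots,17\}$ into three \emph{blocks}, and attach an equivalence $c_j$ to each index:
\[
c_j=\mathrm{id}\quad(j=1,2),\qquad c_j=\Psi\quad(3\leq j\leq15),\qquad c_j=\Omega\quad(j=16,17).
\]

\begin{lemma}\label{lem:inv}
There are involutions $\kappa_j\in c_j\,\cS\,c_j^{-1}$ with $\kappa_1\cdots\kappa_{17}=[-2]$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an involution of $X$ commuting with $\mu$, and let $Z$ be a $\mu$-invariant divisor. Then $\cO(Z-\sigma Z)\sigma^*$ is an involution. Hence $\cO(Z-\sigma Z)$ is a product of two involutions in $\cS$. We apply this twice.

First, the zeros $\pm q$ of the function $\xi$ are fixed points of $\mu$ on $\mathbb E$. Take the involutions $(x_1,x_2)\mapsto(\pm q-x_1,x_2)$ and the divisor $D_1$. The divisor of $\xi$ is $(q)+(-q)-2(0)$, and $\mu$ acts on $\xi$ by a nontrivial character. So this character and its inverse are products of four involutions in $\cS$. Consequently, equivalences related by $\equiv$ differ by a product of five involutions in $\cS$.

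Second, let $\tau_1,\tau_2$ be the pull-backs by the involutions
\[
(x_1,x_2)\mapsto(x_1+x_2,-x_2),\qquad (x_1,x_2)\mapsto(x_1,x_1-x_2).
\]
These exchange $D_1$ with $D_+$ and $D_2$ with $D_-$ respectively. So
\[
u_1=\cO(2D_1-2D_+)\tau_1,\qquad u_2=\cO(2D_2-2D_-)\tau_2
\]
are involutions. The divisor of $\xi(x_1)-\xi(x_2)$ is $D_++D_--2D_1-2D_2$, hence $L^{-2}\equiv u_1\tau_1u_2\tau_2$. Put
\[
\alpha=u_1(\tau_1u_2\tau_1),\qquad\gamma=\tau_1\tau_2,\qquad\alpha'=\gamma^{-1}\alpha\gamma .
\]
Each of these is a product of two involutions in $\cS$, and $L^{-2}\equiv\alpha\gamma=\gamma\alpha'$.

By \eqref{eq:mukai} we have
\[
\Psi L^{-2}\Psi^{-1}\equiv(\Psi L^{-1}\Psi)^2[-4]\equiv L\Psi L^2\Psi L[-4],\qquad
\Omega L^{-2}\Omega^{-1}\equiv L^{-1}\Psi L^{-2}\Psi^{-1}L .
\]
Multiplying, we get
\[
L^{-2}\cdot\Psi L^{-2}\Psi^{-1}\cdot\Omega L^{-2}\Omega^{-1}\equiv L^{-1}\Psi L^2\Psi^2L^{-2}\Psi^{-1}L[-4]\equiv[-2].
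\]
Substitute $\alpha\gamma$ for the first $L^{-2}$ on the left and $\gamma\alpha'$ for the last. This gives
\[
\alpha\cdot\Psi\beta_0\Psi^{-1}\cdot\Omega\alpha'\Omega^{-1}\equiv[-2],\qquad\text{where}\quad
\beta_0=(\Psi^{-1}\gamma\Psi)\cdot L^{-2}\cdot L(\Psi\gamma\Psi^{-1})L^{-1}.
\]
Up to $\equiv$, the three factors of $\beta_0$ are products of two, four and two involutions in $\cS$. Let $\beta$ be the exact solution of
\[
\alpha\cdot\Psi\beta\Psi^{-1}\cdot\Omega\alpha'\Omega^{-1}=[-2].
\]
Then $\beta\equiv\beta_0$, so $\beta$ is a product of $8+5=13$ involutions in $\cS$. The factorisations of $\alpha$, $\beta$ and $\alpha'$ give the $\kappa_j$.
\end{proof}

\subsection{Verification of the assumptions}

\begin{lemma}\label{lem:pure}
There are tilting objects $V_1,\dots,V_{17}$ of $\cD^\mu(X)$ with the following properties, for all $i<j$ and $\varepsilon,\varepsilon'\in\{0,1\}$.
\begin{enumerate}
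\item The complex $\RHom(\kappa_i^\varepsilon V_i,\kappa_j^{\varepsilon'}V_j)$ is in degree $-2$ if $i\leq2$ and $j\geq16$, and in degree $0$ otherwise.
\item The complex $\RHom(\kappa_i^\varepsilon V_i,\kappa_{i+1}\cdots\kappa_{j-1}\kappa_j^{\varepsilon'}V_j)$ is in degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $V_j=c_j(M\otimes L^{b_j})$ for integers $b_j$ to be chosen. Each complex in the statement has the form
\begin{equation}\label{eq:Theta}
\RHom\big(M\otimes L^{b_i},\ \Theta(M\otimes L^{b_j})\big).
\end{equation}
Here $\Theta$ runs over a finite set of equivalences which does not depend on the integers $b_1,\dots,b_{17}$.

If $i$ and $j$ are in the same block, then $\Theta\in\cS$. If they are in adjacent blocks, then $\Theta\in\cS\Psi\cS$, since $\Psi^{-1}\Omega=L\Psi$. Now let $i\leq2$ and $j\geq16$. In case (1) we have $\Theta\in\cS\Omega\cS=\cS\Psi\cS[2]$ by \eqref{eq:mukai}. In case (2) the whole middle block occurs, and
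\[
\kappa_3\cdots\kappa_{15}\,\Omega=(\kappa_1\kappa_2)^{-1}(\kappa_{16}\kappa_{17})^{-1}\Omega[-2]\in\cS\Omega\cS[-2].
\]
So in this case $\Theta\in\cS\Psi\cS$. It is therefore enough to put \eqref{eq:Theta} in degree $0$ in two situations.
\begin{enumerate}[label=(\roman*)]
\item The indices are in the same block, and $\Theta\in\cS$. Then $\Theta(M\otimes L^{b_j})=\Theta(M)\otimes L'^{\,b_j}$ with $L'$ ample. As $M$ is locally free, Serre vanishing applies once $b_j$ is large compared with $b_i$.
\item The indices are in different blocks, and $\Theta\in\cS\Psi\cS$. For large $b_j$ we have $\Theta(M\otimes L^{b_j})=W[2]$ with $W$ a vector bundle, by \eqref{eq:vb}. Once $b_i$ is large compared with $b_j$, the bundle $M^\vee\otimes W\otimes L^{-b_i}$ has cohomology only in degree $2$.
\end{enumerate}
All these requirements are met if we choose the integers successively, in the order
\[
0\ll b_{16}\ll b_{17}\ll b_3\ll b_4\ll\cdots\ll b_{15}\ll b_1\ll b_2 .\qedhere
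\]
\end{proof}

\begin{prop}\label{prop:data}
The assumptions \ref{A1}--\ref{A4} hold with $n=14$, $r=17$, $(m,\ell)=(84,6)$ and
\[
R=R_0^{\otimes7},\qquad\iota_j=\kappa_j^{\otimes7},\qquad M_j=V_j^{\otimes7}.
\]
\end{prop}

\begin{proof}
The algebra $R$ is connected and has finite global dimension, and the $M_j$ are tilting. We have $\nu^6\cong[12]$ for $R_0$, which gives \ref{A1}. Lemma~\ref{lem:inv} gives \ref{A2}. By Lemma~\ref{lem:pure} and the K\"unneth formula, the complexes in \ref{A3} and \ref{A4} are in degree $0$, except for those in \ref{A3} with $i\leq2$ and $j\geq16$. The latter are in degree $-14$, and for such indices $i-j\leq-14$.
\end{proof}

\begin{rmk}
The last inequality is an equality for $(i,j)=(2,16)$. This is why, in Lemma~\ref{lem:inv}, all but four of the involutions were moved into the middle block.
\end{rmk}

\section{Coverings and $d$-representation finite algebras}\label{sec:drf}

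\begin{thm}\label{thm:cy}
For arbitrarily large $g\geq2$, there is an algebra $A$ of finite global dimension which is twisted $(90,6)$-Calabi--Yau and has a connected grading by the fundamental group $\Pi$ of a closed orientable surface of genus $g$. We have $(k^*)^{2g}\subseteq\Out(A)$ and $\dim\HH^1(A)\geq2g$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} to the data of Proposition~\ref{prop:data}, and take $A=\cA/\Pi$. The abelianisation of $\Pi$ is $\Z^{2g}$, so the last claim follows from Lemma~\ref{lem:out}.
\end{proof}

Only finitely many Dynkin diagrams have a given Coxeter number. The analogous boundedness fails here.

\begin{cor}
The number of simple modules of a connected twisted $(90,6)$-Calabi--Yau algebra of finite global dimension is not bounded.
\end{cor}

\begin{proof}
The algebra $\cA/\Pi'$ has $[\Pi:\Pi']$ times as many simple modules as $\cA/\Pi$.
\end{proof}

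\begin{thm}\label{thm:drf}
Let $d=94$ or $d\geq96$, and let $G$ be a finitely generated group.
\begin{enumerate}
\item There is a $d$-representation finite algebra $\Lambda$ with a connected $G$-grading. It can be chosen so that $\Out(\Lambda)$ contains a torus of arbitrarily large dimension and $\dim\HH^1(\Lambda)$ is arbitrarily large.
\item If $G$ is finite, then it acts on a connected $d$-representation finite algebra $\tilde\Lambda$, freely on the simple modules, and the skew group algebra $\tilde\Lambda G$ is Morita equivalent to $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $d-94=2a+3b$ with $a,b\geq0$. Let $H_2$ and $H_3$ be the path algebras of $\bullet\to\bullet$ and $\bullet\to\bullet\leftarrow\bullet$. They satisfy $\nu^3(H_2)\cong H_2[1]$ and $\nu^2(H_3)\cong H_3[1]$. Put $H=H_2^{\otimes a}\otimes H_3^{\otimes b}$, and take $\cA$ and $\Pi$ as in the proof of Theorem~\ref{thm:cy}. For every subgroup $\Pi'\subseteq\Pi$ of finite index, the algebra $(\cA/\Pi')\otimes H$ has finite global dimension and is twisted $(d-4,6)$-Calabi--Yau. By Theorem~\ref{thm:CIM}, the algebra
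\[
\Lambda_{\Pi'}=\big((\cA/\Pi')\otimes H\big)^{(4)}
\]
is $d$-representation finite. It is the quotient by $\Pi'$ of the replicated category $(\cA\otimes H)^{(4)}$, which is connected and locally bounded, and on which $\Pi$ acts freely. So $\Lambda=\Lambda_\Pi$ has a connected $\Pi$-grading, and Lemma~\ref{lem:out} applies to it.

A surface group of genus $g$ maps onto a free group of rank $g$. For large $g$ there is therefore a surjection $\Pi\to G$. It turns the $\Pi$-grading into a connected $G$-grading, which proves (1). For (2), let $\Pi'$ be its kernel and take $\tilde\Lambda=\Lambda_{\Pi'}$. Then $G$ acts freely with quotient $\Lambda$, and the skew group algebra of a free action is Morita equivalent to the quotient.
\end{proof}

Hochschild cohomology is a derived invariant, so every algebra derived equivalent to one of these examples also has outer derivations.

\begin{rmk}
We have not tried to minimise $d$, but the construction does not reach $d=2$. It remains open whether a $2$-representation finite algebra can have a connected $\Z$-grading, and whether all cuts of a self-injective quiver with potential give derived equivalent algebras. We also make no claim about the order of the twist in Theorem~\ref{thm:cy}. Thus we do not decide whether every twisted fractionally Calabi--Yau algebra of finite global dimension is fractionally Calabi--Yau. Our results show that this cannot be deduced from finiteness of the outer automorphism group.
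\end{rmk}

\end{document}
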